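\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\Rb}{\underline{R}_\beta}
\newcommand{\cC}{\mathcal{C}}

\title[Conic cscK estimates by the maximum principle]
{A priori estimates for conic cscK metrics:\\
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the a priori estimates of Li-Wang-Zheng for constant
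scalar curvature K\"ahler metrics with cone singularities along a simple normal
crossing divisor. The Laplacian estimate and the gradient estimate for the volume
ratio come from one Bochner identity and the classical maximum principle. They
require no $W^{2,p}$ estimate, Sobolev inequality or Moser iteration, and no bound
on the bisectional curvature of a background metric.
\end{abstract}

\maketitle

\section{Introduction}

Chen-Cheng \cite{CC1}, \cite{CC2} showed that a constant scalar curvature K\"ahler
(cscK) metric is controlled by its entropy. Li-Wang-Zheng \cite{LWZ} extended this
to metrics with cone singularities along a normal crossing divisor. This paper gives
a simpler proof of their main theorem.

Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let
$D=\sum_{k=1}^d(1-\beta_k)D_k$ have simple normal crossing support, with
$0<\beta_k<1$. Put $Y:=X\sm\Supp(D)$, and let $\omega_\beta$ be the conic background
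metric of Section \ref{sec-pre}. A conic cscK pair $(\vp,F)$ consists of the
potential of a conic cscK metric $\omega_\vp=\omega_\beta+dd^c\vp$, with
$\sup_X\vp=0$, and the function $F=\log(\omega_\vp^n/\omega_\beta^n)$
(Definition \ref{def-pair}). Its entropy is
$$H_\beta(\vp):=\int_Y F\,\omega_\vp^n .$$

\begin{theorem}[{\cite[Theorem 1.1]{LWZ}}]\label{thm-main}
Let $(\vp,F)$ be a $\cC^{2,\alpha,\beta}$-conic cscK pair with $H_\beta(\vp)\le E$.
For a constant $C$ depending only on $E$ and the background data, we have
\begin{enumerate}
\item[(i)] the $C^0$-estimate $\|\vp\|_0\le C$;
\item[(ii)] the non-degeneracy estimate $\|F\|_0\le C$;
\item[(iii)] the gradient $F$-estimate and the $C^2$-estimate
$$\sup_Y|\p F|_\vp+\sup_Y\tr_{\omega_\beta}\omega_\vp\le C .$$
\end{enumerate}
\end{theorem}

The long part of the earlier proofs is (iii). Following Chen-Cheng, one first bounds
$\tr_{\omega_\beta}\omega_\vp$ in every $L^p$, and then runs the Moser iteration of
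Chen-He \cite{CH}. In \cite{LWZ} this also takes a second background metric, the
curvature estimates of Guenancia-P\u aun \cite{GP}, cut-off functions along $D$ and a
conic Sobolev inequality. Zheng \cite{Zheng} treats a smooth divisor by applying
Chen-Cheng's scheme to smooth approximations. The later treatments known to us, on
smooth or singular spaces, also pass through integral estimates; see for instance
\cite{LS}, \cite{DJL}, \cite{Liu}. We replace all of this by a pointwise estimate,
which assumes no uniform bound on the entropy, on $\vp$ or on $F$. Write
$\omega_\vp=\omega+dd^cu$, where $\omega$ is a fixed \emph{smooth} K\"ahler form, and
put
\begin{equation}\label{eq-W}
W_A:=\tfrac12F-Au .
\end{equation}

\begin{theorem}\label{thm-c2}
There is $A_0\ge1$, depending only on the background data, such that for $A\ge A_0$
every $\cC^{2,\alpha,\beta}$-conic cscK pair satisfies
$$e^{W_A}\left(|\p W_A|_\vp^2+\tr_\vp\omega_\beta\right)\le C_A\sup_Ye^{W_A}
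\quad\text{on }Y.$$
Here $C_A$ depends only on $A$ and the background data.
\end{theorem}

The idea is as follows. Locally, twist $K_X^{-1/2}$, with the metric induced by
$\omega_\vp$, by a line bundle of curvature $A\omega_\vp$. For a holomorphic section
$\sigma$ of this bundle, the Ricci term in the Bochner formula for
$|\nabla\sigma|^2$ cancels, so $|\nabla\sigma|^2$ obeys a maximum principle. We apply
it to a Gaussian section and to its products with the flat cone coordinates. Together,
the gradients of these $n+1$ sections measure the left hand side in Theorem
\ref{thm-c2}. The boundary terms carry a factor that is exponentially small in $A$,
and can be absorbed.

The cancellation is the one found by Chen-Cheng \cite{CC1} for
$e^{F/2}|\p F|^2_\vp$, and the two squares in \eqref{eq-bochner} below also occur in
the work of Jiang-Liu \cite{JL}. Gaussian sections and Bochner estimates for their
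gradients are familiar from the partial $C^0$-estimate, as in \cite{DoS}. Bounding a
conic metric from below first is the approach of \cite{JMR}, \cite{DaS} for
prescribed Ricci curvature. To our knowledge, what is new is the use of Chen-Cheng's
cancellation to bound the metric itself.

We claim little novelty for (i) and (ii). The auxiliary Monge-Amp\`ere equation is
due to Chen-Cheng, and proofs without Alexandrov's maximum principle appear in
\cite{LS}, \cite{DJL}. The closest argument is that of Y.~Liu
\cite[Section 3.1]{Liu}, whose auxiliary density, like ours, involves the potential as
well as $F$. We truncate this density so that the auxiliary equation is smooth on all
of $X$. Then no conic regularity theory is needed for it.

\section{Preliminary}\label{sec-pre}

We write $dd^c=\sqrt{-1}\p\bar\p$ and fix a smooth K\"ahler form $\omega$, scaled so
that $\int_X\omega^n=1$. A subscript $\vp$ refers to $\omega_\vp$. Thus
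$\Delta_\vp v=\tr_\vp dd^cv$ and
$|\p v|^2_\vp=\tr_\vp(\sqrt{-1}\p v\wedge\bar\p v)$.

\subsection{The background metric}
Around each point of $X$ there are coordinates in which the components of $D$ through
that point are coordinate hyperplanes. Put $\gamma_j=\beta_k$ if $\{z_j=0\}$ is $D_k$,
and $\gamma_j=1$ otherwise. A \emph{conic K\"ahler metric} is a closed positive
current which is a smooth K\"ahler metric on $Y$, and which is locally
quasi-isometric to
$$\omega_{cone}:=\sum_{j=1}^n\gamma_j^2|z_j|^{2\gamma_j-2}\sqrt{-1}\,dz_j\wedge d\bar z_j .$$
Let $\cC^{2,\alpha,\beta}$ be the conic H\"older space of \cite{Don}, \cite{GP}. We
only use that its elements are continuous on $X$ and have bounded gradient with
respect to $\omega_{cone}$.

Let $s_k$ be a section defining $D_k$, with a smooth hermitian norm $|s_k|\le1$. As in
\cite{LWZ}, the background metric is the conic K\"ahler metric
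$\omega_\beta=\omega+dd^c\psi_\beta$, with $\psi_\beta\in\cC^{2,\alpha,\beta}$ and
$\sup_X\psi_\beta=0$, which solves
$$\omega_\beta^n=\mu\,\omega^n,\qquad \mu:=e^f\prod_{k=1}^d|s_k|^{2\beta_k-2},$$
for a fixed normalised $f\in C^\infty(X)$; see \cite{GP}. Note that
$\omega\le C\omega_\beta$, that $\mu\in L^{p_0}(\omega^n)$ for some $p_0>1$, and that
on $Y$ the form $\Ric(\omega_\beta)$ is the restriction of a smooth closed form
$\Theta$ on $X$. We also fix the usual logarithmic barrier
$\ell:=c\sum_k\log|s_k|^2$. For small $c>0$,
\begin{equation}\label{eq-ell}
\ell\le0,\qquad dd^c\ell\ge-\omega\ \text{ on }Y,\qquad
\ell\to-\infty\ \text{ along }\Supp(D).
\end{equation}

\subsection{Conic cscK metrics}
\begin{defn}\label{def-pair}
A $\cC^{2,\alpha,\beta}$-conic cscK pair is a pair of functions
$\vp,F\in\cC^{2,\alpha,\beta}$, with $\sup_X\vp=0$, such that
$\omega_\vp=\omega_\beta+dd^c\vp$ is a conic K\"ahler metric and
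\begin{equation}\label{eq-csck}
\omega_\vp^n=e^F\omega_\beta^n,\qquad
\Delta_\vp F=-\Rb+\tr_\vp\Theta\qquad\text{on }Y.
\end{equation}
Here $\Rb$ is the topological constant determined by $[\omega]$ and $(X,D)$.
\end{defn}

On $Y$ the functions $\vp$ and $F$ are smooth, and
$\Ric(\omega_\vp)=\Theta-dd^cF$ has trace $\Rb$. In \eqref{eq-W} we take
$u:=\psi_\beta+\vp$, so that $\vp-\|\psi_\beta\|_0\le u\le\vp\le0$. By the
definitions,
\begin{equation}\label{eq-qual}
u,\quad F,\quad |\p u|_\vp,\quad |\p F|_\vp,\quad \tr_\vp\omega_\beta
\quad\text{are bounded on }Y .
\end{equation}
These bounds depend on the solution, and only their finiteness will be used. The
\emph{background data} are $X$, $D$, $\omega$, $\omega_\beta$ and the other choices
made in Section 2.1.

\subsection{Three classical results}
The following facts about the smooth manifold $(X,\omega)$ are used only in
Section \ref{sec-pot}.

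\begin{enumerate}
\item[(Y)] (Yau \cite{Yau}.) If $g>0$ is smooth and $\int_Xg\,\omega^n=1$, there is a
smooth $\psi$ with $\omega+dd^c\psi>0$, $(\omega+dd^c\psi)^n=g\,\omega^n$ and
$\sup_X\psi=0$.
\item[(K)] (Ko\l odziej \cite{Kol}.) For each $p>1$, the norm $\|\psi\|_0$ of this
solution is bounded in terms of $X$, $\omega$, $p$ and an upper bound for
$\|g\|_{L^p(\omega^n)}$.
\item[(T)] (Tian \cite{Tian}.) There are $a_0,C>0$ such that
$\int_Xe^{-a_0(\psi-\sup\psi)}\omega^n\le C$ for all $\omega$-plurisubharmonic $\psi$.
(The non-smooth case follows from the smooth one by decreasing regularisation
\cite{BK}.)
\end{enumerate}
Put $a:=a_0(1-1/p_0)$. By (T) and H\"older's inequality, all
$\omega$-plurisubharmonic $\psi$ satisfy
\begin{equation}\label{eq-alpha}
\int_Ye^{-a(\psi-\sup\psi)}\omega_\beta^n\le C .
\end{equation}

\section{A local maximum principle}

In this section $\Omega$ is any K\"ahler metric whose scalar curvature
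$R=\tr_\Omega\Ric(\Omega)$ is constant. Norms and the Laplacian $\Delta$ are those of
$\Omega$. Fix $A>0$, put $\kappa:=nA+R/2$, and consider smooth real solutions of
\begin{equation}\label{eq-h}
dd^ch=-\tfrac12\Ric(\Omega)-A\,\Omega .
\end{equation}
In the language of the introduction, $e^h=|\sigma|^2$ and
$e^h|\p h|^2=|\nabla\sigma|^2$.

\begin{lemma}\label{lem-bochner}
Every solution of \eqref{eq-h} satisfies
$$\Delta e^h=e^h|\p h|^2-\kappa e^h,\qquad
\Delta\big(e^h|\p h|^2\big)\ge-(2A+\kappa)\,e^h|\p h|^2 .$$
\end{lemma}

\begin{proof}
The trace of \eqref{eq-h} is $\Delta h=-\kappa$, which gives the first formula. Put
$w:=|\p h|^2$. We use covariant derivatives in a unitary frame, and sum over $i$ and
$j$. Since $\Delta h$ is constant, Bochner's formula reads
$$\Delta w=|h_{ij}|^2+|h_{i\bar j}|^2+R_{i\bar j}h_{\bar i}h_j .$$
Moreover $w_i=h_{ij}h_{\bar j}+h_{i\bar j}h_j$. Therefore
\begin{equation}\label{eq-bochner}
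\begin{split}
e^{-h}\Delta(e^hw)&=\Delta w+2\operatorname{Re}(w_ih_{\bar i})+w^2-\kappa w\\
&=|h_{ij}+h_ih_j|^2+|h_{i\bar j}|^2
+(R_{i\bar j}+2h_{i\bar j})h_{\bar i}h_j-\kappa w .
\end{split}
\end{equation}
By \eqref{eq-h}, the third term on the last line equals $-2Aw$.
\end{proof}

\begin{prop}\label{prop-mp}
Let $B\subset\mathbb C^n$ be a ball of radius at most $1$ centred at the origin, and
let $Z:=\{z_1\cdots z_n=0\}$. Suppose that $\Omega$ and solutions $h_0,\dots,h_n$ of
\eqref{eq-h} are smooth near $\overline B\sm Z$, and that
$$r:=\sum_{j=0}^ne^{h_j},\qquad q:=\sum_{j=0}^ne^{h_j}|\p h_j|^2$$
are bounded on $\overline B\sm Z$. Then
$$\sup_{\overline B\sm Z}q\le\sup_{\p B\sm Z}q+C(n,A,R)\sup_{\overline B\sm Z}r .$$
\end{prop}

\begin{proof}
Put $\lambda:=2A+|\kappa|+1$, and for $\delta>0$ let
$$P_\delta:=q+\lambda r+\delta\log|z_1\cdots z_n|^2 .$$
The last term is non-positive and pluriharmonic on $\overline B\sm Z$. So Lemma
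\ref{lem-bochner} gives $\Delta P_\delta\ge q-\lambda|\kappa|r$. Since
$P_\delta\to-\infty$ along $Z$, it attains its maximum at some
$x\in\overline B\sm Z$. Either $x\in\p B$, or $\Delta P_\delta(x)\le0$ and hence
$q(x)\le\lambda|\kappa|r(x)$. In both cases
$$P_\delta\le q(x)+\lambda r(x)\le
\sup_{\p B\sm Z}q+\lambda(|\kappa|+1)\sup_{\overline B\sm Z}r .$$
Now let $\delta\to0$.
\end{proof}

\section{The potential estimates}\label{sec-pot}

Let $(\vp,F)$ be as in Theorem \ref{thm-main}. In this section we fix $A\ge1$ with
$\frac12\Theta+A\omega\ge2\omega$, and write $W=W_A$ and $\kappa=nA+\Rb/2$. Constants
depend only on $E$, on the background data, and on any parameter shown as a subscript.
By $u\le0$ and \eqref{eq-csck},
\begin{equation}\label{eq-lapW}
F\le2W,\qquad
\Delta_\vp W=-\kappa+\tr_\vp(\tfrac12\Theta+A\omega)\ge-\kappa+2\tr_\vp\omega .
\end{equation}

\subsection{The auxiliary function}
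We have $F^+e^F\le Fe^F+1$. Also $ye^F\le Fe^F+e^y$ for every real $y$, because
$y-F\le e^{y-F}$. Take $y=-au$, integrate both inequalities against
$\omega_\beta^n$, and use \eqref{eq-alpha} with $\sup u\ge-\|\psi_\beta\|_0$. Since
$W^+\le\frac12F^+-Au$, the entropy bound gives
\begin{equation}\label{eq-L1}
\int_YW^+\omega_\vp^n\le C .
\end{equation}

Fix a smooth function $\tau$ on $\mathbb R$ with $0\le\tau(t)\le t^+$, and with
$\tau(t)=t$ for $t\ge1$. For $0<\delta\le1$ put $V_\delta:=W+\delta\ell\le W$. As $W$
is bounded, $\tau(V_\delta)$ vanishes near $\Supp(D)$. Hence
$\omega^n+\tau(V_\delta)\omega_\vp^n$ is a smooth positive volume form on $X$. Its
mass $b_\delta$ satisfies $1\le b_\delta\le C$ by \eqref{eq-L1}. By (Y), there is a
smooth K\"ahler potential $\psi_\delta$ with
\begin{equation}\label{eq-aux}
(\omega+dd^c\psi_\delta)^n=b_\delta^{-1}\big(\omega^n+\tau(V_\delta)\,\omega_\vp^n\big),
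\qquad\sup_X\psi_\delta=0 .
\end{equation}

\begin{prop}\label{prop-W}
We have $W\le C$ on $Y$.
\end{prop}

\begin{proof}
Let $0<\ep\le1$. By \eqref{eq-ell}, \eqref{eq-lapW} and the arithmetic-geometric mean
inequality,
$$\Delta_\vp(V_\delta+\ep\psi_\delta)\ge-\kappa+\ep\tr_\vp(\omega+dd^c\psi_\delta)
\ge-\kappa+\ep n\big(\tau(V_\delta)/b_\delta\big)^{1/n}.$$
The function $V_\delta+\ep\psi_\delta$ tends to $-\infty$ along $\Supp(D)$, so it has
a maximum point in $Y$. There $\tau(V_\delta)\le b_\delta(|\kappa|/\ep n)^n$, and
hence $V_\delta\le C_\ep$. Since $\psi_\delta\le0$, we obtain
\begin{equation}\label{eq-eps}
V_\delta\le C_\ep-\ep\psi_\delta\quad\text{on }Y,
\end{equation}
with $C_\ep$ independent of $\delta$.

Given $p\ge1$, take $\ep=\min\{1,a/p\}$. Then \eqref{eq-eps} and \eqref{eq-alpha} give
$\int_Ye^{pV_\delta}\omega_\beta^n\le C_p$. Letting $\delta\to0$ by monotone
convergence, and using $\omega\le C\omega_\beta$, we find that $e^W$ is uniformly
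bounded in $L^p(\omega^n)$ for every finite $p$.

Since $\tau(V_\delta)\le e^W$ and $F\le2W$, the right hand side of \eqref{eq-aux} is
at most $(1+e^{3W}\mu)\,\omega^n$. Fix $1<p_1<p_0$. By H\"older's inequality, this
density is uniformly bounded in $L^{p_1}(\omega^n)$. So $\|\psi_\delta\|_0\le C$ by
(K). Finally, take $\ep=1$ in \eqref{eq-eps} and let $\delta\to0$.
\end{proof}

\subsection{$C^0$-estimate and non-degeneracy}
\begin{corollary}\label{cor-c0}
We have $\|\vp\|_0+\|F\|_0\le C$.
\end{corollary}

\begin{proof}
Fix $\Lambda\ge1$ with $\Theta+\omega\le(\Lambda-1)\omega_\beta$. For
$0<\delta\le1$,
$$\Delta_\vp(F+\Lambda\vp-\delta\ell)\le n\Lambda-\Rb-\tr_\vp\omega_\beta
\le n\Lambda-\Rb-ne^{-F/n}.$$
The function $F+\Lambda\vp-\delta\ell$ has a minimum point in $Y$, and there
$F\ge-C$. As $\ell\le0$, the minimum is at least $-C+\Lambda\inf\vp$. Letting
$\delta\to0$ gives the first inequality in
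\begin{equation}\label{eq-two}
-C-\Lambda(\vp-\inf\vp)\le F\le C+2A\vp\quad\text{on }Y.
\end{equation}
The second follows from Proposition \ref{prop-W} and $u\le\vp$. Along a sequence in
$Y$ on which $\vp\to\inf\vp$, \eqref{eq-two} gives $\inf\vp\ge-C$. Then
\eqref{eq-two} bounds $F$ on both sides.
\end{proof}

\section{The Laplacian estimate}

The proof of Theorem \ref{thm-c2} is independent of Section \ref{sec-pot}. From now
on $A\ge1$ is a free parameter. The letter $K$ denotes constants that depend on the
background data, but \emph{not on $A$} or on the solution.

\subsection{A covering}
Given $x\in X$, take coordinates centred at $x$ as in Section 2.1. Choose smooth real
functions $\theta$ and $\rho$ near $x$ with
$$dd^c\theta=-\Theta,\qquad dd^c\rho=\omega .$$
After subtracting the real part of a holomorphic polynomial of degree at most two,
$\rho$ is a positive definite hermitian form in $z$, up to $O(|z|^3)$. Take a small
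coordinate ball $B$ centred at $x$, of radius at most $1$, such that $\rho>0$ on
$\p B$. We also require that $\overline B$ meets only those components of $D$ that
contain $x$, and that $\omega_\beta$ is quasi-isometric to $\omega_{cone}$ near
$\overline B$. Subtracting $\frac12\min_{\p B}\rho$ from $\rho$, we get
$\rho(x)<0<\min_{\p B}\rho$.

By compactness, finitely many of the open sets $B':=B\cap\{\rho<0\}$ cover $X$. We fix
these charts, and a number $c_0>0$ such that in each of them
\begin{equation}\label{eq-rho}
\rho<0\ \text{ on }B',\qquad\rho\ge c_0\ \text{ on }\p B .
\end{equation}
All of these choices are independent of $A$ and of the solution.

\subsection{The $C^2$-estimate}
\begin{proof}[Proof of Theorem \ref{thm-c2}]
Write $W=W_A$, and put
$$T:=\tr_\vp\omega_\beta,\qquad Q:=e^W\big(|\p W|_\vp^2+T\big),\qquad
M:=\sup_YQ,\qquad S:=\sup_Ye^W .$$
By \eqref{eq-qual}, $M$ and $S$ are finite.

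Fix one of the charts, and let $Z=\{z_1\cdots z_n=0\}$. Near
$\overline B\sm Z\subset Y$ define
$$h_0:=W+\tfrac12\theta-A\rho,\qquad
h_j:=h_0+\gamma_j\log|z_j|^2\quad(1\le j\le n).$$
Since $dd^c(F+\theta)=-\Ric(\omega_\vp)$ and $dd^c(u+\rho)=\omega_\vp$, each of these
$n+1$ functions solves \eqref{eq-h} with $\Omega=\omega_\vp$. Let $r$ and $q$ be as in
Proposition \ref{prop-mp}. Then $r\le(n+1)e^{h_0}\le C_AS$. We claim that
\begin{equation}\label{eq-compare}
(KA^2)^{-1}e^{-A\rho}\,Q\le q\le KA^2e^{-A\rho}\,Q\quad\text{on }\overline B\sm Z .
\end{equation}

To see this, put $\eta_j:=\gamma_j|z_j|^{\gamma_j}dz_j/z_j$. Then
$$q=e^{h_0}\Big(|\p h_0|^2_\vp
+\sum_{j=1}^n\big|\,|z_j|^{\gamma_j}\p h_0+\eta_j\big|_\vp^2\Big).$$
As $|z_j|\le1$, the inequality $|\xi\pm\eta|^2\le2|\xi|^2+2|\eta|^2$ shows that the
bracket agrees with $|\p h_0|_\vp^2+\sum_j|\eta_j|_\vp^2$ up to a factor $2n+1$ in
either direction. Next, $\sum_j|\eta_j|^2_\vp=\tr_\vp\omega_{cone}$ lies between
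$K^{-1}T$ and $KT$. Finally, $\theta$ and $\rho$ are smooth on $\overline B$, so
$$|\p h_0-\p W|_\vp^2=\big|\tfrac12\p\theta-A\,\p\rho\big|^2_\vp
\le KA^2\tr_\vp\omega\le KA^2\,T .$$
Hence $|\p h_0|^2_\vp+T$ and $|\p W|^2_\vp+T$ agree up to a factor $KA^2$. Since
$e^{h_0}=e^{\theta/2}e^{-A\rho}e^W$, the claim follows.

Fix $K$ so that \eqref{eq-compare} holds in all the charts. In particular $q$ is
bounded, and Proposition \ref{prop-mp} applies. Together with \eqref{eq-rho} and
\eqref{eq-compare}, it gives
$$Q\le KA^2q\le KA^2\big(KA^2e^{-c_0A}M+C_AS\big)\quad\text{on }B'\sm Z .$$
By continuity, this bound for $Q$ holds on $B'\cap Y$. These sets cover $Y$, so
$$M\le K^2A^4e^{-c_0A}M+C_AS .$$
Choose $A_0\ge1$ such that $K^2A^4e^{-c_0A}\le\frac12$ for all $A\ge A_0$. As $M$ is
finite, we conclude that $M\le2C_AS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Parts (i) and (ii) are Corollary \ref{cor-c0}. They show that $W_{A_0}$ and
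$W_{A_0+1}$ are uniformly bounded. Theorem \ref{thm-c2}, applied with these two values
of $A$, then gives
$$\tr_\vp\omega_\beta+|\p W_{A_0}|_\vp+|\p W_{A_0+1}|_\vp\le C .$$
Since $F=2(A_0+1)W_{A_0}-2A_0W_{A_0+1}$, we get $|\p F|_\vp\le C$. The eigenvalues of
$\omega_\vp$ with respect to $\omega_\beta$ have product $e^F$, and each is at least
$(\tr_\vp\omega_\beta)^{-1}$. Therefore
$$\tr_{\omega_\beta}\omega_\vp\le ne^F(\tr_\vp\omega_\beta)^{n-1}\le C ,$$
which proves (iii).
\end{proof}

\begin{rem}
The last argument bounds $\tr_{\omega_\beta}\omega_\vp$ in terms of $\|\vp\|_0$,
$\|F\|_0$ and the background data alone. So the $W^{2,p}$ estimate
\cite[Theorem 1.2]{LWZ} follows as well, for all $p\le\infty$.
\end{rem}

\begin{rem}
Lemma \ref{lem-bochner} uses that the scalar curvature is constant. We make no claim
about the twisted equations of \cite[Section 7]{LWZ}, whose scalar term is only assumed
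to be bounded.
\end{rem}

\end{document}
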